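\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\vol}[1]{\operatorname{vol}\nolimits_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\newcommand{\cube}{\Box}

\title{On the volume of sections of $\ell_p$-balls and boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest $k$-dimensional central sections of two families of bodies that contain the cube $[-1,1]^n$. The subspaces that are extremal for the cube are shown to remain extremal for the unit ball of $\ell_p^n$, for all $n\ge k\ge1$, as soon as $p\ge p_0=26.265\ldots$ This threshold is optimal. We also determine the largest $k$-dimensional sections of a box with unequal edges when no edge is longer than the diagonal divided by $\sqrt{2k}$, and under a more general gap condition. They are products of diagonals of faces. Both results rest on a Brascamp--Lieb inequality with an explicit remainder.
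\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be a $k$-dimensional linear subspace of $\R^n$ and let $\cube^n=[-1,1]^n$. By theorems of J.~Vaaler \cite{vaaler} and K.~Ball \cite{ball},
\begin{equation}\label{eq:ball}
1\le\frac{\vol{k}(\cube^n\cap H)}{\vol{k}\cube^k}\le\min\left\{(n/k)^{k/2},\,2^{(n-k)/2}\right\}.
\end{equation}
Write $n=qk+r$ with $0\le r<k$. We call $H$ \emph{balanced} if it is spanned by $k$ vectors with entries $0,\pm1$ whose supports partition $\{1,\dots,n\}$ into sets of sizes $q$ and $q+1$. For such a subspace the ratio in \eqref{eq:ball} equals
\[
C(n,k)=q^{(k-r)/2}(q+1)^{r/2}.
\]
It was conjectured that no subspace does better, see \cite{ivanov}. Ball's bounds give this when $k\mid n$ or $n\le2k$. G.~Ivanov and I.~Tsiutsiurupa \cite{IT} proved the conjecture for $k=2$, and recently Vu Khac Ky \cite{ky} proved it for all $n$ and $k$.

For the unit ball $B_p^n$ of $\ell_p^n$, $2<p\le\infty$, put
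\[
M_p(H)=\frac{\vol{k}(B_p^n\cap H)}{\vol{k}B_p^k},\qquad M_p(n,k)=\max_{H\in\operatorname{Gr}(n,k)}M_p(H).
\]
A balanced subspace gives $M_p(H)=C(n,k)^{1-2/p}$, and F.~Barthe \cite{barthe01} showed that this is the maximum when $k\mid n$. K.~Oleszkiewicz \cite{ole} found that it is not the maximum when $k=n-1$, $n$ is large and $2<p<p_0$. Here $p_0=26.265\ldots$ is the root in $(2,\infty)$ of
\[
3\cdot2^{2/p}\,\Gamma(1+1/p)^3=\pi\,\Gamma(1+3/p).
\]
For hyperplanes, optimality of the balanced subspaces was proved by A.~Eskenazis, P.~Nayar and T.~Tkocz \cite{ENT} for $p\ge10^{15}$ and, after work of H.~K\"onig \cite{konig}, by S.~Brazitikos and A.~Eskenazis \cite{BE} for $p\ge p_0$.

In this paper we extend the theorems of \cite{IT} and \cite{ky} to $\ell_p$-balls and to boxes. The common tool is the following inequality. Let $f_p(t)=e^{-|t|^p}$, let $f_\infty$ be the indicator of $[-1,1]$, and let $Z_p=\int_\R f_p$. Let $S_p$ be the increasing map that pushes the standard Gaussian measure forward to the density $f_p/Z_p$. Put
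\[
\zeta_p=-\log S_p',\qquad\psi(t)=|t|-1+e^{-|t|},\qquad\Psi_p(x)=\E\,\psi\bigl(\zeta_p(g)-\zeta_p(g')\bigr),
\]
where $g,g'$ are jointly Gaussian standard variables with squared correlation $x\in[0,1]$.

\begin{thm}\label{thm:remainder}
Let $2<p\le\infty$. Let unit vectors $u_i\in\R^k$ and numbers $c_i>0$ satisfy $\sum c_iu_i\otimes u_i=I_k$, and put $x_{ij}=\iprod{u_i}{u_j}^2$. Then for all $h_i>0$
\[
\log\int_{\R^k}\prod_if_p\left(\frac{\iprod{y}{u_i}}{h_i}\right)^{c_i}dy\le\sum_ic_i\log(Z_ph_i)-\frac12\sum_{i,j}c_ic_jx_{ij}\Psi_p(x_{ij}).
\]
\end{thm}

For $p=\infty$ the remainder is at least $0.136\sum c_ic_jx_{ij}(1-x_{ij})$. An estimate of this form, with the constant $1/20$, is due to Ky \cite[Theorem~3.2]{ky}.

In the range $n\le2k$, Ball disposes of a basis vector with a short projection onto $H$ by deleting it. For finite $p$ this loses a factor $2^{1/p}$. Using a first order condition in the spirit of \cite{IT}, we show that there is no loss at a maximizer.

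\begin{thm}\label{thm:deletion}
Let $26\le p<\infty$, $n>k$ and $M_p(H)=M_p(n,k)$. If the projection of some vector of the standard basis onto $H$ is shorter than $1/\sqrt2$, then
\[
M_p(n,k)<2^{1/2-1/p}M_p(n-1,k).
\]
\end{thm}

These two theorems and an integral inequality from \cite{BE} give our first main result.

\begin{thm}\label{thm:lp}
Let $p_0\le p\le\infty$ and $n\ge k\ge1$. Then for every $k$-dimensional subspace $H\subset\R^n$
\[
\vol{k}(B_p^n\cap H)\le C(n,k)^{1-2/p}\,\vol{k}B_p^k.
\]
Equality holds for balanced subspaces and, if $n\ge2k$, only for them.
\end{thm}

By Oleszkiewicz's example, this statement is false for every $p\in(2,p_0)$. The case $p=\infty$ is Ky's bound, and the case $k=n-1$ is the theorem of \cite{BE}.

Our second main result concerns a box $Q=\prod_{i=1}^n[-a_i,a_i]$ with $a_i>0$. A partition of the coordinates into $k$ sets $B_1,\dots,B_k$ splits $Q$ into a product of $k$ boxes. The product of one main diagonal from each factor is a section of $Q$.

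\begin{thm}\label{thm:box}
Let $n>k\ge1$, and let $\lambda>0$ be the solution of $\sum_i\min\{a_i^2,\lambda\}=k\lambda$. Assume that no $a_i^2$ lies in $(\lambda/2,\lambda)$. In particular, this holds if $2k\max_ia_i^2\le\sum_ia_i^2$. Then for every $k$-dimensional subspace $H\subset\R^n$
\[
\vol{k}(Q\cap H)\le2^k\max_{B_1,\dots,B_k}\ \prod_{m=1}^k\Bigl(\sum_{i\in B_m}a_i^2\Bigr)^{1/2},
\]
where the maximum is over all partitions. Equality holds if and only if $Q\cap H$ is a product of diagonals given by an optimal partition.
\end{thm}

For the cube the assumption reads $n\ge2k$, which includes all the cases left open by \eqref{eq:ball}. We expect that it can be dropped, but we have not proved this; see Remark~\ref{rem:open}.

\section{Definitions and Preliminaries}
We write $[n]=\{1,\dots,n\}$ and denote the standard Gaussian density on $\R$ by $\varphi$. Vectors $v_1,\dots,v_n$ spanning $\R^k$ form a \emph{frame}. A frame generates the subspace $H=\{(\iprod{y}{v_i})_{i\in[n]}:y\in\R^k\}$, and integration in polar coordinates gives
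\begin{equation}\label{eq:volume}
M_p(H)=Z_p^{-k}\det\Bigl(\sum_iv_i\otimes v_i\Bigr)^{1/2}\int_{\R^k}\prod_if_p(\iprod{y}{v_i})\,dy.
\end{equation}
The frame is \emph{tight} if $\sum v_i\otimes v_i=I_k$. Identifying $H$ with $\R^k$, we see that $H$ is generated by a tight frame, namely by the projections of the standard basis.

For a tight frame we put
\[
c_i=|v_i|^2,\qquad u_i=v_i/|v_i|,\qquad x_{ij}=\iprod{u_i}{u_j}^2.
\]
Zero vectors are omitted from every expression involving $u_i$, $x_{ij}$ or $\log c_i$. The Gram matrix of a tight frame is an orthogonal projection of rank $k$. Hence $c_i\le1$ and
\begin{equation}\label{eq:frame}
\sum_ic_i=k,\qquad\sum_jc_jx_{ij}=1,\qquad\iprod{v_i}{v_j}^2\le(1-c_i)(1-c_j)\quad(i\ne j).
\end{equation}
As in \cite{ky}, we measure the intermediate angles by
\[
\delta_i=\sum_jc_jx_{ij}(1-x_{ij}),\qquad\Delta=\sum_ic_i\delta_i.
\]
If $\Delta=0$, then any two vectors of the frame are parallel or orthogonal, so $H$ is spanned by $k$ vectors with disjoint supports.

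We use four known results.
\begin{enumerate}
\item[(A)] (Brascamp--Lieb, in the form of \cite{ball}.) If $\sum c_iu_i\otimes u_i=I_k$ with $|u_i|=1$ and $c_i>0$, then $\int_{\R^k}\prod F_i(\iprod{y}{u_i})^{c_i}dy\le\prod(\int_\R F_i)^{c_i}$ for all integrable $F_i\ge0$.
\item[(B)] (Brenier \cite{brenier}, McCann \cite{mccann}.) Let $\varphi_k$ be the standard Gaussian density on $\R^k$, and let $F$ be a probability density with finite second moment. There is a convex $\Phi\colon\R^k\to\R$ whose gradient pushes $\varphi_k$ forward to $F$. Moreover, $\varphi_k=F(\nabla\Phi)\det D^2\Phi$ almost everywhere, where $D^2\Phi$ is the Alexandrov Hessian.
\item[(C)] (Borell \cite{borell}.) If $\phi$ is positive and convex on $\R\times\R^m$ and $\alpha>m$, then the function $t\mapsto\left(\int\phi(t,z)^{-\alpha}dz\right)^{-1/(\alpha-m)}$ is convex.
\item[(D)] (Brazitikos--Eskenazis \cite[Theorem~7]{BE}; under an extra restriction on $p$, K\"onig \cite{konig}.) Let $\hat f_p(\xi)=\int_\R f_p(t)\cos\xi t\,dt$. If $p_0\le p<\infty$ and $s\ge2$, then
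\[
\sqrt s\int_\R|\hat f_p/Z_p|^s\le\sqrt2\int_\R|\hat f_p/Z_p|^2=\frac{2\pi}{Z_p}\,2^{1/2-1/p}.
\]
\end{enumerate}

The next lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:moment}
Let $26\le p<\infty$ and $\nu=0.7-2/p$. Let $R$ be a random variable with density $\phi^{-(p+2)}$, where $\phi$ is positive and convex on $\R$. Then
\[
(\E|R|^p)^{2/p}\ge\E R^2+\nu\Var R.
\]
\end{lemma}

\section{The remainder in the Brascamp--Lieb inequality}
We start with a lemma of Ky \cite[Lemma~3.1]{ky} and recall his proof.

\begin{lemma}\label{lem:det}
For a tight frame and any real $z_1,\dots,z_n$,
\[
\log\det\Bigl(\sum_ie^{z_i}v_i\otimes v_i\Bigr)-\sum_ic_iz_i\ge\sum_{i<j}\iprod{v_i}{v_j}^2\psi(z_i-z_j).
\]
\end{lemma}
\begin{proof}
Replace each $z_i$ by $\min\{z_i,\tau\}$ in the left-hand side. The result vanishes for $\tau\le\min z_i$. Put $A=\sum_{z_j<\tau}(1-e^{z_j-\tau})v_j\otimes v_j$. Since $0\le A<I_k$, we have $(I_k-A)^{-1}\ge I_k+A$. So the derivative in $\tau$ is
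\[
\sum_{z_i>\tau}\left(\iprod{(I_k-A)^{-1}v_i}{v_i}-c_i\right)\ge\sum_{z_j<\tau<z_i}\iprod{v_i}{v_j}^2(1-e^{z_j-\tau}).
\]
It remains to integrate in $\tau$.
\end{proof}

Barthe's transport proof of (A) \cite{barthe98}, which Ky refines, evaluates this determinant at points whose joint law is unknown. We transport the Gaussian measure to the integrand instead, so the determinant is evaluated at an exactly Gaussian point. The Hessian is then removed by the usual combination of the arithmetic--geometric mean inequality and integration by parts, cf.\ \cite{CNV}.

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
We drop the index $p$ and put $V=-\log f$. Since $f(S)S'=Z\varphi$, we have
\begin{equation}\label{eq:zeta}
e^\zeta\varphi=f(S)/Z.
\end{equation}
Let $J$ be the integral to be estimated. Apply (B) to the integrand divided by $J$. Let $G$ be a standard Gaussian vector, and put
\[
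g_i=\iprod{G}{u_i},\qquad R_i=\partial_{u_i}\Phi(G)/h_i,\qquad R_i'=\partial^2_{u_i}\Phi(G)/h_i,\qquad z_i=\zeta(g_i)-\log h_i.
\]
Note that $\varphi_k(G)=\prod\varphi(g_i)^{c_i}$. By (B) and \eqref{eq:zeta}, almost surely
\[
\log J=\log\det D^2\Phi(G)+\sum_ic_i\bigl(V(S(g_i))-V(R_i)+\zeta(g_i)+\log Z\bigr).
\]
For $A=\sum c_ie^{z_i}u_i\otimes u_i$ we have $\log\det D^2\Phi\le\operatorname{tr}(AD^2\Phi)-k-\log\det A$. Together with Lemma~\ref{lem:det}, this gives
\begin{equation}\label{eq:pointwise}
\log J\le\sum_ic_i\log(Zh_i)+\sum_ic_iW_i-\sum_{i<j}c_ic_jx_{ij}\psi(z_i-z_j),
\end{equation}
where $W_i=e^{\zeta(g_i)}R_i'-1-V(R_i)+V(S(g_i))$.

We claim that $\E W_i\le0$. The variable $V(R_i)$ is integrable, and the other non-constant terms of $W_i$ are nonnegative. So we may integrate first along the lines parallel to $u_i$. On almost every such line $R_i=R(g_i)$ with $R$ nondecreasing, and $R_i'=R'(g_i)$ almost everywhere. If $p=\infty$, then $|R|\le1$, the terms with $V$ vanish, and \eqref{eq:zeta} gives $\int e^\zeta R'\varphi=\frac12\int R'\le1$. If $p<\infty$, then $f(S)$ is even, decreases to zero on $[0,\infty)$, and has derivative $-ZV'(S)\varphi$. By Tonelli's theorem and convexity of $V$,
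\[
\int e^\zeta R'\varphi\le\frac1Z\int f(S)\,dR=\int V'(S)R\,\varphi\le\int\bigl(V'(S)S+V(R)-V(S)\bigr)\varphi.
\]
Since $\int V'(S)S\,\varphi=Z^{-1}\int tV'(t)e^{-V(t)}dt=1$, the claim follows.

Finally, $\psi$ is even and convex, and $z_i-z_j$ differs by a constant from the symmetric variable $\zeta(g_i)-\zeta(g_j)$. Hence $\E\psi(z_i-z_j)\ge\Psi(x_{ij})$. Taking expectations in \eqref{eq:pointwise} completes the proof.
\end{proof}

\begin{lemma}\label{lem:psi}
The functions $\Psi_p$ have the following properties.
\begin{enumerate}
\item $\Psi_p(x)$ is nonincreasing and $\Psi_p(x)/(1-x)$ is nondecreasing on $[0,1)$.
\item $\displaystyle\Psi_\infty(x)=\frac2\pi\left(\sqrt{1-x}+\frac{\arcsin\sqrt x}{\sqrt x}\right)-1$. In particular, $\Psi_\infty(0)=4/\pi-1>0.2732$.
\item $\Psi_p(0)>0.2164\,(1-2/p)$ for $p_0\le p\le\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have
\[
\psi(a-b)=\frac1\pi\int_0^\infty\frac{|e^{i\xi a}-e^{i\xi b}|^2}{\xi^2(1+\xi^2)}\,d\xi.
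\]
Expanding the even function $e^{i\xi\zeta_p}$ in Hermite polynomials, we get $\Psi_p(x)=\sum_{l\ge1}b_l(1-x^l)$ with $b_l\ge0$. Both assertions follow.

(2) Up to an additive constant, $\zeta_\infty(t)=t^2/2$. The variable $(g^2-g'^2)/2$ has the law of $\sqrt{1-x}\,g_1g_2$ with $g_1,g_2$ independent standard Gaussians. We have $\E|g_1g_2|=2/\pi$, and in polar coordinates
\[
\E e^{-\sqrt{1-x}\,|g_1g_2|}=\frac2\pi\int_0^{\pi/2}\frac{d\theta}{1+\sqrt{1-x}\,\sin2\theta}=\frac2\pi\cdot\frac{\arcsin\sqrt x}{\sqrt x}.
\]

(3) Let $p<\infty$ and $Y=|S_p(g)|^p$. Then $\E Y=1/p$, $\E Y^2=(p+1)/p^2$, and $\zeta_p(g)=g^2/2-Y$ up to a constant. For independent $g,g'$,
\[
\E\left[\psi'\Bigl(\frac{g^2-g'^2}2\Bigr)\,\Big|\,g\right]\le F(g):=\int_{-|g|}^{|g|}\bigl(\varphi(t)-\varphi(g)\bigr)dt.
\]
By convexity of $\psi$ and symmetry, $\Psi_p(0)\ge\Psi_\infty(0)-2\,\E F(g)Y$. Since $F\le1$, we get $\Psi_p(0)>0.2732-2/p$, which suffices for $p\ge28$.

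Let $p\le28$. The function $F$ increases with $|g|$, $F(2.5)<0.9$ and $\mathbb P(|g|>2.5)<0.0125$. By the Cauchy--Schwarz inequality,
\[
p\,\E F(g)Y\le0.9+0.1\sqrt{0.0125\cdot29}<0.961.
\]
Thus $\Psi_p(0)>0.2732-1.922/p$, which suffices for $p\ge26.25$.
\end{proof}

\section{Properties of a global maximizer}
In this section we prove Theorem~\ref{thm:deletion}. Let $v_1,\dots,v_n$ be a tight frame generating the maximizer $H$, and let $c_1=1/2-s$ with $0<s\le1/2$. Put
\[
N(y)=\sum_{j\ge1}|\iprod{y}{v_j}|^p,\qquad N_0(y)=\sum_{j\ge2}|\iprod{y}{v_j}|^p,\qquad J=\int_{\R^k}e^{-N},\qquad J_0=\int_{\R^k}e^{-N_0}.
\]
Let $X$ have density $e^{-N}/J$, and let $X_j=\iprod{X}{v_j}$. Our frame maximizes \eqref{eq:volume} among all frames. Differentiating in $v_j$ in the direction $v_i$, we obtain
\begin{equation}\label{eq:first}
p\,\E|X_j|^{p-2}X_jX_i=\iprod{v_i}{v_j},\qquad i,j\in[n].
\end{equation}
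For $j\ge2$ put $b_j=2|\iprod{v_1}{v_j}|$. Then $\sum_{j\ge2}b_j^2=4c_1(1-c_1)\le1$.

\begin{lemma}\label{lem:mixed}
For every $j\ge2$,
\[
2p\,\E|X_j|^{p-2}X_1^2\le K_j:=1+0.186(1-b_j^2)^2+2s.
\]
\end{lemma}
\begin{proof}
Denote the left-hand side by $K$, and put $b=b_j$, $z=2c_j$. If $z\le1$, then $K\le1$ by H\"older's inequality and \eqref{eq:first}. Let $z>1$. By \eqref{eq:frame},
\[
z\le2-\frac{b^2}{1+2s}\le2-b^2+2s.
\]
Consider $R=X_1/X_j$ under the probability measure with density $p|X_j|^p/c_j$ relative to the law of $X$. By \eqref{eq:first}, under this measure
\[
|\E R|=b/z,\qquad\E R^2=K/z,\qquad\E|R|^p\le1/z.
\]
If $v_1$ is a multiple of $v_j$, then $R$ is constant. Otherwise take $X_j$ and $X_1$ as the first two linear coordinates. Integrating out the radial variable, we see that the density of $R$ at $t$ is proportional to $\int_{\R^{k-2}}N(1,t,y)^{-(p+k)/p}dy$. Since $N^{1/p}$ is a norm, (C) shows that Lemma~\ref{lem:moment} applies. In both cases
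\[
(1+\nu)K\le z^{1-2/p}+\frac{\nu b^2}z\le h(z):=\Bigl(1-\frac2p\Bigr)z+\frac2p+\frac{\nu b^2}z.
\]
The function $h$ is convex and $h'\le1$, so $h(z)\le\max\{h(1),h(2-b^2)\}+2s$. Clearly, $h(1)\le1+\nu$. Since $1-2/p-\nu=0.3$ and $\nu>0.62$, we also have
\[
h(2-b^2)=1+\nu+(1-b^2)\Bigl(1-\frac2p-\frac{2\nu}{2-b^2}\Bigr)\le1+\nu+0.3(1-b^2)^2.
\]
It remains to note that $0.3/1.62<0.186$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deletion}]
Put $t=2^{1/p}-1\ge(\log2)/p$ and $Ty=y+2t\iprod{y}{v_1}v_1$. Then $\det T=1+2tc_1\ge2^{2c_1/p}$. By a change of variables and Jensen's inequality,
\begin{equation}\label{eq:jensen}
p\log\frac{J_0}J\ge2c_1\log2+c_1-p\sum_{j\ge2}\E\left(|X_j+2t\iprod{v_1}{v_j}X_1|^p-|X_j|^p\right).
\end{equation}
We apply Taylor's formula to the $j$-th summand. By \eqref{eq:first}, the linear term has expectation $tb_j^2/2$. Lemma~\ref{lem:mixed}, the bound $2p\,\E|X_1|^p\le1\le K_j$ and Minkowski's inequality with the weight $X_1^2$ give
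\[
2p\,\E X_1^2|X_j+\theta X_1|^{p-2}\le K_j(1+|\theta|)^{p-2},\qquad\theta\in\R.
\]
Hence the expected Taylor remainder is at most $K_jt^2b_j^2D(tb_j)/(2p)$, where
\[
D(\theta)=p(p-1)\int_0^1(1-\tau)(1+\tau\theta)^{p-2}d\tau=\frac{(1+\theta)^p-1-p\theta}{\theta^2}.
\]
The function $D$ is convex, $t^2D(t)=1-pt$, and for $p\ge26$
\[
\frac{D(t)}{D(0)}\ge1+\frac{(p-2)t}3+\frac{(p-2)(p-3)t^2}{12}>1.245.
\]
Therefore $D(tb)\le D(t)(1+0.245b)/1.245$ for $b\in[0,1]$. The polynomial $(1+b)^2(1-b)(1+b/4)$ is concave on $[0,1]$, and its tangent at $b=0.4$ shows that it is at most $1.3$ there. Since $0.186\cdot1.3<0.245$, it follows that
\[
\bigl(1+0.186(1-b^2)^2\bigr)(1+0.245b)\le1.245.
\]
Thus $K_jD(tb_j)\le(1+2s)D(t)$. Now \eqref{eq:jensen} and $\sum b_j^2\le1$ yield
\[
p\log\frac{J_0}J\ge(1-2s)\log2+\frac12-s-\frac{pt}2-\Bigl(\frac12+s\Bigr)(1-pt)\ge\log2-4s.
\]
The vectors $v_2,\dots,v_n$ form a frame with $\det\sum_{j\ge2}v_j\otimes v_j=1-c_1$. By \eqref{eq:volume},
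\[
\frac{M_p(n-1,k)}{M_p(n,k)}\ge\sqrt{1-c_1}\,\frac{J_0}J\ge2^{1/p-1/2}\sqrt{1+2s}\;e^{-4s/p}>2^{1/p-1/2},
\]
where we used $\sqrt{1+2s}\ge2^s$ for $s\le1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lp}}
The range $n\le2k$ is treated by Ball's Fourier argument together with Theorem~\ref{thm:deletion}. For $n\ge2k$ we show that the remainder in Theorem~\ref{thm:remainder} covers the gap between the Brascamp--Lieb bound and the balanced value.

\subsection{Step 1.}
\begin{claim}
For $p\ge p_0$ and all $n\ge k$, we have $M_p(n,k)\le2^{(n-k)(1/2-1/p)}$.
\end{claim}
\begin{proof}
For $p=\infty$ this is \eqref{eq:ball}. Let $p<\infty$ and use induction on $n$; the case $n=k$ is trivial. Let $H$ be a maximizer. By Theorem~\ref{thm:deletion}, we may assume that $d_i=1-c_i\le1/2$ for all $i$. The projections of the standard basis onto $H^\perp$ form a tight frame with squared lengths $d_i$, and $\sum d_i=n-k$. Fourier inversion, (A) and (D) give
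\begin{align*}
M_p(H)&=\Bigl(\frac{Z_p}{2\pi}\Bigr)^{n-k}\int_{H^\perp}\prod_{i=1}^n\frac{\hat f_p(\xi_i)}{Z_p}\,d\xi\\
&\le\prod_{d_i>0}\left(\frac{Z_p}{2\pi\sqrt{d_i}}\int_\R|\hat f_p/Z_p|^{1/d_i}\right)^{d_i}\le2^{(n-k)(1/2-1/p)}.\qedhere
\end{align*}
\end{proof}
Since $C(n,k)=2^{(n-k)/2}$ for $n\le2k$, the inequality is proved in this range.

\subsection{Step 2.}
Ky \cite[Section~4]{ky} proves an inequality of the following type for frames satisfying extremality conditions specific to the cube. We need it for all tight frames.

\begin{claim}\label{cl:entropy}
Let $n\ge2k$ and $\kappa=0.2164$. Every tight frame of $n$ vectors in $\R^k$ satisfies
\[
\sum_ic_i\log\frac1{c_i}-\kappa\Delta\le2\log C(n,k).
\]
\end{claim}
\begin{proof}
For each $i$, the numbers $c_jx_{ij}$ sum to one. By symmetry of $x_{ij}$ and Jensen's inequality, the left-hand side equals
\[
\sum_ic_i\sum_jc_jx_{ij}\log\frac{e^{-\kappa(1-x_{ij})}}{c_j}\le\sum_ic_i\log\sum_jx_{ij}e^{-\kappa(1-x_{ij})}.
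\]
Let $L$ be the affine function that agrees with $\log$ at $q=\lfloor n/k\rfloor\ge2$ and at $q+1$. Put $\sigma_i=\sum_jx_{ij}$. We show that
\begin{equation}\label{eq:row}
\log\sum_jx_{ij}e^{-\kappa(1-x_{ij})}\le L(\sigma_i).
\end{equation}
If $\sigma_i\notin(q,q+1)$, this follows from $\log\sigma_i\le L(\sigma_i)$. Let $\sigma_i=q+t$ with $0<t<1$. The function $xe^{-\kappa(1-x)}$ is convex on $[0,1]$, so the sum in \eqref{eq:row} is at most $q+te^{-\kappa(1-t)}$. Put $b=\log(1+1/q)$. The function
\[
t\mapsto\log\frac{q(e^{bt}-1)}t=\log\Bigl(q\int_0^be^{\tau t}d\tau\Bigr)
\]
is convex and vanishes at $t=1$. Its slope there is
\[
(q+1)b-1=\int_0^1\frac{1-\tau}{q+\tau}\,d\tau\le3\log\frac32-1<\kappa.
\]
Hence $q+te^{-\kappa(1-t)}\le qe^{bt}=e^{L(q+t)}$, which proves \eqref{eq:row}.

By \eqref{eq:frame}, $\sum c_i\sigma_i$ is the number of nonzero vectors of the frame. Therefore $\sum c_iL(\sigma_i)\le kL(n/k)=2\log C(n,k)$.
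\end{proof}

\subsection{Step 3.}
Let $n\ge2k$, and let $H$ be generated by a tight frame. Apply Theorem~\ref{thm:remainder} with $h_i=c_i^{1/p-1/2}$. By \eqref{eq:volume}, Lemma~\ref{lem:psi}(1) and Claim~\ref{cl:entropy},
\begin{align*}
2\log M_p(H)&\le\Bigl(1-\frac2p\Bigr)\sum_ic_i\log\frac1{c_i}-\Psi_p(0)\Delta\\
&\le2\Bigl(1-\frac2p\Bigr)\log C(n,k)-\left(\Psi_p(0)-\kappa\Bigl(1-\frac2p\Bigr)\right)\Delta.
\end{align*}
The last bracket is positive by Lemma~\ref{lem:psi}(3). This proves the inequality.

In the case of equality $\Delta=0$, so $H$ is spanned by vectors $y_1,\dots,y_k$ with disjoint supports, of sizes $n_1,\dots,n_k$, say. Then
\[
M_p(H)=\prod_m\frac{\|y_m\|_2}{\|y_m\|_p}\le\prod_mn_m^{1/2-1/p}\le C(n,k)^{1-2/p}.
\]
The first inequality is an equality only if the nonzero entries of each $y_m$ have the same modulus. The second is an equality only if the $n_m$ sum to $n$ and differ by at most one. So $H$ is balanced, and the proof of Theorem~\ref{thm:lp} is complete.

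\section{Proof of Theorem~\ref{thm:box}}
Put $w_i=a_i^2$. For $B\subset[n]$ we call $w(B)=\sum_{i\in B}w_i$ the \emph{weight} of $B$, and we put $c(B)=\sum_{i\in B}c_i$. Let $\Pi(w)$ be the maximum of $\prod_mw(B_m)$ over all partitions of $[n]$ into $k$ parts. Write $\Psi=\Psi_\infty$ and
\[
\beta_i=\sum_jc_jx_{ij}\Psi(x_{ij})\ge0.273\,\delta_i.
\]
Theorem~\ref{thm:remainder} with $h_i^2=w_i/c_i$ gives
\begin{equation}\label{eq:boxBL}
2\log\frac{\vol{k}(Q\cap H)}{2^k}\le\sum_ic_i\log\frac{w_i}{c_i}-\sum_ic_i\beta_i.
\end{equation}
We will prove that
\begin{equation}\label{eq:rounding}
\sum_ic_i\log\frac{w_i}{c_i}\le\log\Pi(w)+0.996\sum_ic_i\beta_i.
\end{equation}
These two inequalities imply the bound of the theorem, and show that equality forces $\Delta=0$. In that case $Q\cap H$ is a product of $k$ segments lying in boxes with disjoint sets of coordinates. Each segment is at most as long as the diagonal of its box, and the description of equality follows.

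We may assume that $w_i\le\lambda$ for all $i$. Indeed, let $w_i'=\min\{w_i,\lambda\}$, so that $\sum w_i'=k\lambda$. In an optimal partition for $w'$, an index of weight $\lambda$ forms a part by itself. Otherwise some part has weight less than $\lambda$, and moving the companions of this index there increases the product. Hence $\Pi(w)\ge\Pi(w')\prod(w_i/w_i')$. As $c_i\le1$, inequality \eqref{eq:rounding} for $w'$ implies it for $w$. So from now on
\begin{equation}\label{eq:weights}
\sum_iw_i=k\lambda,\qquad\text{and for each $i$ either $w_i\le\lambda/2$ or $w_i=\lambda$.}
\end{equation}

There is no formula for $\Pi(w)$, so a good partition has to be read off from the frame. In Step~1 we turn any family of disjoint sets into a partition and estimate the loss. In Step~2 we find clusters of nearly parallel vectors, and in Step~3 we apply the estimate to them.

\subsection{Step 1.}
Let $\mathcal C$ be a family of disjoint nonempty subsets of $[n]$.

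\begin{claim}\label{cl:partition}
There are $\ell>0$ and a partition of $[n]$ into $k$ parts with weights in $[\ell,3\ell/2]$ such that every $C\in\mathcal C$ with $\ell<w(C)<3\ell/2$ is one of the parts.
\end{claim}
\begin{proof}
Make the $\min\{|\mathcal C|,k-1\}$ heaviest members of $\mathcal C$ into parts, put all other indices into one more part, and leave any remaining parts empty. A member of $\mathcal C$ that is not a part is then no heavier than the lightest part.

Let $m$ and $M$ be the smallest and the largest weight of a part. While $M>3m/2$, move a lightest index from a heaviest part to a lightest part. Here $m<\lambda<M$. By \eqref{eq:weights}, the heaviest part either has at least three indices, or has two indices, one of them of weight $\lambda$. So the weight moved is at most $M/3$ or equals $M-\lambda$; in both cases it is less than $M-m$. Thus both new weights lie strictly between $m$ and $M$. Consequently $m$ never decreases, $M$ never increases, and the sum of the squared weights decreases. So the process stops, with values $M_1\le3m_1/2$.

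If no move was made, take $\ell=m_1$. Otherwise let $M_0>3m_0/2$ be the values before the last move. A member of $\mathcal C$ that is not a part at the end has weight at most $m_0$ or at least $M_0$. Take $\ell=\max\{m_0,2M_1/3\}$. Then $m_0\le\ell\le m_1$ and $M_1\le3\ell/2\le M_0$, as required.
\end{proof}

Put $\gamma=0.0206$ and $\varepsilon(\mu)=\max\{0.19(1-\mu),\,0.22(\mu-1)\}$. For $j\in C\in\mathcal C$ let $\eta_j=\min\{\gamma,\varepsilon(c(C))\}$. For all other $j$ let $\eta_j=\gamma$.

\begin{claim}\label{cl:cost}
We have $\displaystyle\sum_ic_i\log\frac{w_i}{c_i}\le\log\Pi(w)+0.996\sum_jc_j\eta_j$.
\end{claim}
\begin{proof}
Put $y_-=9/(4e)$, $y_+=3y_-/2$ and $\omega=(8e/9)\log(3/2)$. The functions $1+\log y$ and $\omega y$ agree at $y_\pm$. So $U(y)=\max\{1+\log y,\,\omega y\}$ equals the first of them on $[y_-,y_+]$ and the second elsewhere. The claim is invariant under scaling of $w$, and we scale so that $\ell=y_-$ in Claim~\ref{cl:partition}. That partition shows that
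\[
k+\log\Pi(w)\ge\sum_{C\in\mathcal C}U(w(C))+\omega\sum_{j\notin\bigcup\mathcal C}w_j.
\]
For a set $C$ with $c(C)=\mu>0$ and $w(C)=y$, Jensen's inequality gives
\[
\sum_{i\in C}c_i\Bigl(1+\log\frac{w_i}{c_i}\Bigr)\le F(y):=\mu\Bigl(1+\log\frac y\mu\Bigr).
\]
The concave function $F(y)-\omega y$ has its maximum $\gamma_0\mu$ at $y=\mu/\omega$, where $\gamma_0=-\log\omega$. We use this bound for the singletons outside $\bigcup\mathcal C$. For the members of $\mathcal C$ we show that
\begin{equation}\label{eq:cluster}
F(y)-U(y)\le\mu\min\{\gamma_0,\varepsilon_0\},\qquad\varepsilon_0=\max\{(\mu-1)\log y_-,\,(\mu-1)\log y_+\}.
\end{equation}
Numerically, $\gamma_0=0.02050\ldots$, $\log y_-=-0.18906\ldots$ and $\log y_+=0.21639\ldots$

The bound $\mu\gamma_0$ is already known. If $\mu/\omega\notin[y_-,y_+]$, then $\mu-1\notin[\log y_-,\log y_+]$, and so $\varepsilon_0>0.189^2>\gamma_0$. Otherwise $F-U$ attains its maximum on $[y_-,y_+]$, where
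\[
F(y)-U(y)=(\mu-1)\log y-(\mu\log\mu-\mu+1)\le\varepsilon_0-(\mu\log\mu-\mu+1).
\]
The last bracket is nonnegative, and for $\mu<1$ it is at least $(1-\mu)^2/2\ge(1-\mu)\varepsilon_0$. This proves \eqref{eq:cluster}. Since $\gamma_0\le0.996\gamma$ and $\varepsilon_0\le0.996\,\varepsilon(\mu)$, summation gives the claim.
\end{proof}

\subsection{Step 2.}
Let $\theta_{ij}\in[0^\circ,90^\circ]$ be the angle between the lines spanned by $u_i$ and $u_j$. If $\delta_i<1/4$, put $\alpha_i=\arcsin\sqrt{2\delta_i}<45^\circ$.

\begin{claim}\label{cl:angles}
If $\delta_i,\delta_j<1/4$, then $\sin2\theta_{ij}\le\sin(\alpha_i+\alpha_j)$.
\end{claim}
\begin{proof}
We may assume that $u_i,u_j$ span a plane. Let $(r_l,\vartheta_l)$ be the polar coordinates of the projection of $u_l$ onto it. Then $r_l\le1$ and $\sum c_lr_l^2=2$. Hence there are $\vartheta$ and $\varrho\in[0,1]$ such that for $m\in\{i,j\}$
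\[
\delta_m\ge\sum_lc_lr_l^2\cos^2(\vartheta_m-\vartheta_l)\sin^2(\vartheta_m-\vartheta_l)=\frac14\bigl(1-\varrho\cos4(\vartheta_m-\vartheta)\bigr).
\]
As $\delta_m<1/4$, the cosine is positive, so $\delta_m\ge\frac12\sin^22(\vartheta_m-\vartheta)$. Thus $2(\vartheta_m-\vartheta)$ is within $\alpha_m$ of a multiple of $180^\circ$. The claim follows by subtraction.
\end{proof}

Call an index $i$ with $v_i\ne0$ \emph{active} if $\beta_i<\gamma$. Then $\delta_i<0.0755$, so $\alpha_i<23^\circ$. By Claim~\ref{cl:angles}, for active $i,j$ either $\theta_{ij}<23^\circ$ or $\theta_{ij}>67^\circ$. The first relation is therefore an equivalence on the active indices. We have $x_{ij}>0.8$ inside a class, and $|\iprod{u_i}{u_j}|<0.4$ between different classes.

Define
\[
\rho(x)=\begin{cases}0,&x\le0.6,\\5x-3,&0.6\le x\le0.8,\\1,&x\ge0.8,\end{cases}\qquad\chi(x)=0.19\,x(1-\rho(x))+0.22\,(1-x)\rho(x),
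\]
and put $\chi_i=\sum_jc_j\chi(x_{ij})$.

\begin{claim}\label{cl:transfer}
We have $\displaystyle\sum_{i\text{ active}}c_i\chi_i+\gamma\sum_{j\text{ not active}}c_j\le\sum_jc_j\beta_j$.
\end{claim}
\begin{proof}
Put $s_j=0$ for active $j$, and $s_j=1-\gamma/\beta_j$ otherwise. We check that for active $i$, any $j$ and $x=x_{ij}$,
\begin{equation}\label{eq:pair}
\chi(x)\le(1+s_j)\,x\Psi(x).
\end{equation}
By Lemma~\ref{lem:psi}, the ratio $\Psi(x)/(1-x)$ exceeds $0.273$ on $[0,1)$, $0.327$ on $[0.6,1)$, and $0.352$ on $[0.75,1)$.

If $x\le0.25$, then $\chi(x)\le0.254\,x(1-x)$. If $x\ge0.8$, then $\chi(x)\le0.275\,x(1-x)$. In both cases \eqref{eq:pair} holds.

Let $0.25\le x\le0.75$. Then $\sin2\theta_{ij}\ge\sin60^\circ$, and Claim~\ref{cl:angles} gives $\delta_j\ge\frac12\sin^237^\circ>0.181$. Hence $s_j>0.58$. For $x\le0.6$ it suffices to note that $0.19<1.58\,\Psi(0.6)$. For $x\ge0.6$ we have
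\[
0.5\,x(1-x)-\chi(x)=1.55x^2-2.02x+0.66>0,
\]
since the discriminant is negative, and $0.5<1.58\cdot0.327$.

Let $0.75\le x\le0.8$. Then $\sin2\theta_{ij}\ge0.8>\sin53^\circ$, so $\delta_j\ge\frac12\sin^230^\circ=1/8$ and $s_j>0.39$. Here $1-\rho(x)\le1-x$ and $\rho(x)\le1.25x$. Thus $\chi(x)\le0.465\,x(1-x)$, and $0.465<1.39\cdot0.352$. This proves \eqref{eq:pair}.

Multiplying \eqref{eq:pair} by $c_ic_j$ and summing, we get
\[
\sum_{i\text{ active}}c_i\chi_i\le\sum_{i\text{ active}}c_i\beta_i+\sum_jc_js_j\beta_j=\sum_{i\text{ active}}c_i\beta_i+\sum_{j\text{ not active}}c_j(\beta_j-\gamma).\qedhere
\]
\end{proof}

\subsection{Step 3.}
In each class of active indices choose an index $i$ with the smallest $\chi_i$, and call it a \emph{center}. The Gram matrix of the vectors $u_i$ of any $m$ centers has norm at most $1+0.4(m-1)$. So, for a fixed $j$, the sum of $x_{ij}$ over two centers is at most $1.4$, and over three centers it is at most $1.8$. Hence at most two centers have $x_{ij}>0.6$, and the sum of $\rho(x_{ij})$ over all centers is at most one.

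We can therefore form random disjoint sets $C_i$, one for each center $i$, such that $j\in C_i$ with probability $\rho(x_{ij})$. The set $C_i$ always contains the class of $i$. By \eqref{eq:frame},
\[
1-c(C_i)=\sum_{j\notin C_i}c_jx_{ij}-\sum_{j\in C_i}c_j(1-x_{ij}),
\]
and so $\E\,\varepsilon(c(C_i))\le\chi_i$. For an index $j$ in the class of $i$, this gives $\E\eta_j\le\chi_i\le\chi_j$. For all other indices $\eta_j\le\gamma$. By Claim~\ref{cl:transfer},
\[
\E\sum_jc_j\eta_j\le\sum_jc_j\beta_j.
\]
Applying Claim~\ref{cl:cost} to the family $\{C_i\}$ and taking expectations, we obtain \eqref{eq:rounding}. The proof of Theorem~\ref{thm:box} is complete.

\begin{remark}\label{rem:open}
The assumption on the edges is used only to reach the ratio $3/2$ in Claim~\ref{cl:partition}. Removing it requires more than Theorem~\ref{thm:remainder}. Indeed, for the cube and the hyperplane orthogonal to a main diagonal, the right-hand side of \eqref{eq:boxBL} tends to $2-4/\pi=0.726\ldots$ as $n\to\infty$, whereas the optimal bound is $\log2=0.693\ldots$
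\end{remark}

\appendix
\section{}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $(R,T)$ be uniform under the graph of the density $F=\phi^{-(p+2)}$. Given $T$, the variable $R$ is uniform on the interval $\{F>T\}$. Let $m$ be its midpoint and $L$ its length. These intervals are nested, so $m$ is a $\frac12$-Lipschitz function of $L$. Hence
\begin{equation}\label{eq:var}
\Var R=\Var m+\frac{\E L^2}{12}\le\frac{\Var L}4+\frac{\E L^2}{12}.
\end{equation}
We bound $\Var L$ by the standard comparison behind inequalities of Berwald type. The set of heights $t>0$ for which $\{F>t\}$ is longer than $l$ has measure $G(l)=\Phi(l)^{-(p+2)}$, where $\Phi(l)=\min_y\max\{\phi(y),\phi(y+l)\}$ is convex. Thus $G$ is a probability density on $(0,\infty)$, and
\[
\E L=2\int_0^\infty lG(l)\,dl,\qquad\E L^2=3\int_0^\infty l^2G(l)\,dl.
\]
Let $G_0(l)=(A+Bl)^{-(p+2)}$ be the probability density on $(0,\infty)$ with the same mean as $G$. By convexity, $\{G>G_0\}$ is empty or an interval $(l_1,l_2)$. The interval is bounded, because $\int(l-l_1)(G-G_0)=0$. So $\int(l-l_1)(l-l_2)(G-G_0)\le0$, and in either case
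\[
\int l^2G\le\int l^2G_0=\frac{2p}{p-1}\Bigl(\int lG\Bigr)^2.
\]
This means that $\Var L\le\frac{p+2}{3p}\E L^2$. By \eqref{eq:var},
\begin{equation}\label{eq:var2}
\Var R\le\Bigl(2+\frac2p\Bigr)\frac{\E L^2}{12}.
\end{equation}

Next, if $U$ is uniform on $[-1,1]$ and $y\ge0$, then
\[
\E|y+U|^p\ge\bigl(y^2+(p+1)^{-2/p}\bigr)^{p/2}.
\]
Indeed, the two sides agree at $y=0$. By convexity, the derivative of the left-hand side is
\[
\frac p4\int_{(1-y)^2}^{(1+y)^2}z^{p/2-1}dz\ge py(1+y^2)^{p/2-1},
\]
which is at least the derivative of the right-hand side. Applying this conditionally on $T$ and using Jensen's inequality and \eqref{eq:var2}, we obtain
\[
(\E|R|^p)^{2/p}\ge\E m^2+(p+1)^{-2/p}\,\frac{\E L^2}4\ge\E R^2+\nu_p\Var R,\qquad\nu_p=\frac{3(p+1)^{-2/p}-1}{2+2/p}.
\]
The number $\nu_p$ increases with $p$, and $\nu_{26}>0.639$, $\nu_{32}>0.68$, $\nu_{36}>0.7$. Hence $\nu_p\ge0.7-2/p$ on each of the intervals $[26,32]$, $[32,36]$ and $[36,\infty)$.
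\end{proof}

\end{document}
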